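\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The overlap $(p,q)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a family of convex sets in $\R^m$ has the $(p,q)$ property with $q>d$, then for every continuous map from $\R^m$ to a $d$-dimensional complex, a bounded number of fibers meet all of its members. We also strengthen the overlap colorful Helly theorem of Holmsen and Hubard to a colorful fractional theorem with the optimal constant, and to matroidal colorings. Finally, we show that there need not be a $d$-Leray complex between the nerve of the sets and the nerve of their images. This settles three problems posed by Holmsen and Hubard.
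\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In an \emph{overlap} version of a Helly-type theorem the convex sets lie in a space of arbitrary dimension, and they are pierced by the fibers of a continuous map to a space of dimension $d$. Throughout the paper $d\geq 1$, $Y$ is a simplicial complex of dimension at most $d$, and $f\colon \R^m\to\|Y\|$ is a continuous map. A \emph{fiber} is a set $f^{-1}(y)$, and a \emph{family} is a finite nonempty indexed family of nonempty convex sets in $\R^m$. A \emph{transversal} of the families $F_1,\dots,F_p$ is a choice of one member from each.

Holmsen and Hubard \cite[Theorem 1]{HH} proved the overlap version of the colorful Helly theorem: if every transversal of $F_1,\dots,F_{d+1}$ has a common point, then one fiber meets all members of some $F_i$. They asked \cite[Problem 6]{HH} whether the $(p,q)$ theorem of Alon and Kleitman \cite{AK} has an overlap version as well. Our main result is that it does, even in colorful form.

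\begin{theorem}\label{thm:main}
For all integers $p\geq q>d$ there is an integer $t=t(p,d)$ with the following property. If every transversal of the families $F_1,\dots,F_p$ contains $q$ sets with a common point, then for at least $q-d$ indices $i$ there are $t$ fibers whose union meets every member of $F_i$.
\end{theorem}

For convex sets in $\R^d$ this is due to B\'ar\'any, Fodor, Montejano, Oliveros and P\'or \cite{BFMOP}. A family has the \emph{$(p,q)$ property} if among any $p$ of its members some $q$ have a common point. A sequence of $d(p-1)+1$ members contains either $p$ distinct members or $d+1$ equal ones. So Theorem \ref{thm:main}, applied to $d(p-1)+1$ copies of one family and with $d+1$ in place of $q$, gives the following.

\begin{corollary}\label{cor:pq}
If $p\geq q>d$, then the members of a family with the $(p,q)$ property can all be met by a number of fibers that depends only on $p$ and $d$.
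\end{corollary}

\subsection{}
Our second result is a quantitative form of the theorem of Holmsen and Hubard.

\begin{theorem}\label{thm:count}
\leavevmode
\begin{enumerate}
\item Let $F_1,\dots,F_{d+1}$ be families with $|F_i|=n_i$, and suppose that every fiber meets at most $r_i\leq n_i$ members of $F_i$. Then at least $\prod_i(n_i-r_i)$ transversals have empty intersection.
\item Let $F$ be a family with $|F|=n$, and suppose that every fiber meets at most $r$ members of $F$, where $d\leq r\leq n$. Then at least $\binom{n-r+d}{d+1}$ subfamilies of size $d+1$ have empty intersection.
\end{enumerate}
\end{theorem}

The bound in (2) is attained, with $f$ the identity, by $r-d$ copies of $\R^d$ and $n-r+d$ hyperplanes in general position. Since $\binom{n-r+d}{d+1}\geq(1-\frac rn)^{d+1}\binom{n}{d+1}$, we obtain the overlap fractional Helly theorem.

\begin{corollary}\label{cor:frac}
Let $\alpha\in(0,1]$ and $\beta=1-(1-\alpha)^{1/(d+1)}$.
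\begin{enumerate}
\item If at least an $\alpha$-fraction of the transversals of $F_1,\dots,F_{d+1}$ have a common point, then for some $i$ a fiber meets at least $\beta|F_i|$ members of $F_i$.
\item If $|F|>d$ and at least an $\alpha$-fraction of the subfamilies of size $d+1$ have a common point, then a fiber meets at least $\beta|F|$ members of $F$.
\end{enumerate}
\end{corollary}

The case $\alpha=1$ of (1) is \cite[Theorem 1]{HH}, and (2) answers \cite[Problem 7]{HH}. (A continuous second selection lemma is announced in \cite{HH}. It would give (2) with some $\beta>0$ when the target is $\R^d$.) Our value of $\beta$ is best possible already for convex sets in $\R^d$. In that setting (2) is due to Kalai \cite{Kalai} and Eckhoff \cite{Eckhoff}, and (1) to Bulavka, Goodarzi and Tancer \cite{BGT}, matching a construction of Kim \cite{Kim}. McGinnis \cite{McG} recently extended (1) to $d$-Leray complexes.

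We also obtain the overlap version of the matroidal Helly theorem of Kalai and Meshulam \cite{KM}, which was left open in \cite{HH}.

\begin{theorem}\label{thm:matroid}
Suppose a family $F$ is the ground set of a matroid in which every independent set of size at most $d+1$ has a common point. Then there is a fiber such that the members of $F$ disjoint from it form a set of rank at most $d$.
\end{theorem}

\subsection{}
A complex is \emph{$d$-Leray} if its induced subcomplexes have no rational homology in dimensions $d$ and higher. The $(p,q)$ theorem is known for such complexes \cite{AKMM}. Holmsen and Hubard \cite[Problem 20]{HH} asked whether there is always a $d$-Leray complex between the nerve of a family and the nerve of its image. This would reduce all of the results above to known ones, but the answer is negative.

\begin{prop}\label{prop:sandwich}
For every $d\geq2$ there are a family $F$ of polytopes in $\R^{2d+2}$ and a continuous map $f\colon\R^{2d+2}\to\R^d$ such that no $d$-Leray complex contains the nerve of $F$ and is contained in the nerve of $f(F)$.
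\end{prop}

The method of Alon and Kleitman does not carry over directly either. It produces a measure on $Y$ for which every image $f(C)$ is heavy. But a point of $f(C)\cap f(C')$ need not come from $C\cap C'$, so this measure need not lift to one on $\R^m$ for which every $C$ is heavy, and the topological weak $\varepsilon$-net theorem \cite{MS,HH} cannot be applied.

We use instead a fixed point argument on a symmetric product of $Y$. Fixed point arguments on a space of candidate piercing sets go back to the work of Tardos \cite{Tardos} and Kaiser \cite{Kaiser} on $d$-intervals. In our case there is a homological obstruction. We show that density forces it to have bounded rank, and that it is then killed by a bounded symmetric power over $\F_2$.

Theorems \ref{thm:count} and \ref{thm:matroid} are proved in Section \ref{sec:frac}, Theorem \ref{thm:main} in Section \ref{sec:pq}, and Proposition \ref{prop:sandwich} in Section \ref{sec:end}.

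\section{Overlap for fractional and matroidal colorings}\label{sec:frac}

\subsection{}
We begin by passing to chains. Every complex contains the empty face, and $\tilde C$ denotes the augmented chain complex. A chain map is \emph{augmented} if it sends the empty face to itself. Fix a family $\{C_v\}_{v\in V}$ with nerve $K$. When several families are given, $V$ is their disjoint union.

\begin{lemma}\label{lem:chains}
After replacing $Y$ by a subdivision of a finite subcomplex, there are subcomplexes $A_v\subset Y$, an augmented chain map $\psi\colon\tilde C(K)\to\tilde C(Y)$, and homomorphisms $c\colon\tilde C_j(K)\to\tilde C_{j+1}(Y)$ for $j\geq-1$, all over $\mathbb Z$, such that the following hold.
\begin{enumerate}
\item For each vertex $y$ of $Y$, some fiber meets all the sets $C_v$ with $y\in A_v$.
\item For each nonempty $\tau\in K$, the chain $\psi(\tau)$ is supported on $\bigcup_{v\in\tau}A_v$.
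\item $\partial c+c\partial=\psi$, and $c(\emptyset)$ is a vertex $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a point in each nonempty intersection of members, and replace $C_v$ by the convex hull of the picked points that it contains. This preserves $K$. Let $B$ be the convex hull of all the picked points. The compact set $f(B)$ lies in a finite subcomplex of $Y$. Subdivide it, and let $A_v$ be the union of the closed simplices that meet $f(C_v)$. If the subdivision is fine enough, the $A_v$ have the same nerve as the compact sets $f(C_v)$, which gives (1).

Triangulate $B$ so that each $C_v$ is a subcomplex and $f$ has a simplicial approximation $\hat f$. Then $\hat f(C_v)\subset A_v$. For nonempty $\tau\in K$ the set $\bigcup_{v\in\tau}C_v$ is star-shaped, so by the acyclic carrier theorem these sets carry an augmented chain map $\tilde C(K)\to\tilde C(B)$. As $B$ is acyclic, this map has a null-homotopy sending $\emptyset$ to a vertex. Now compose both with $\hat f$.
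\end{proof}

Note that $c(\tau)=0$ when $|\tau|\geq d+1$, because $Y$ has no simplices of dimension $|\tau|$.

\subsection{}
Theorem \ref{thm:count} follows from a dimension count, in the spirit of \cite{Kalai,BGT}, and the next lemma. Let $e_v$ be the standard basis of $\R^V$. We regard tensors in $(\R^V)^{\otimes n}$ as functions on $V^n$.

\begin{lemma}\label{lem:tensor}
Let $W\subset\R^V$ be a subspace such that no fiber meets all the sets in the support of a nonzero vector of $W$. If $\omega\in W^{\otimes(d+1)}$ vanishes on every tuple whose set of entries is not a face of $K$, then $\omega=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chains}(1), for each vertex $y$ of $Y$ there is a linear projection $P_y$ of $\R^V$ onto $W$ such that $P_ye_v=0$ whenever $y\in A_v$. Define vector-valued $0$-cochains by $u_v(y)=P_ye_v$. Then $u_v$ vanishes on $A_v$, and
\begin{equation}\label{eq:const}
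\textstyle\sum_v w_vu_v\ \text{ is the constant cochain } w,\ \text{ for every } w\in W.
\end{equation}
Put $n=d+1$. For $0\leq k\leq n$ let
\[
J_k=\sum\omega(v_1,\dots,v_n)\; e_{v_1}\otimes\dots\otimes e_{v_k}\otimes\big\langle \delta u_{v_{k+1}}\smile\dots\smile\delta u_{v_n},\ c[v_{k+1},\dots,v_n]\big\rangle .
\]
The sum is over the tuples whose entries form a face, values of cochains are multiplied by the tensor product, and an oriented simplex with a repeated vertex is zero. We have $J_0=0$ and $J_n=\omega$, so it is enough to show that $J_k=-J_{k+1}$.

Write $\tau=[v_{k+1},\dots,v_n]$ and $\xi=u_{v_{k+1}}\smile\delta u_{v_{k+2}}\smile\dots\smile\delta u_{v_n}$. The cochain $\xi$ vanishes on $A_{v_i}$ for every $i>k$, and hence on $\psi(\tau)$. So the bracket in $J_k$ equals
\[
\langle\delta\xi,c(\tau)\rangle=\langle\xi,\partial c(\tau)\rangle=-\langle\xi,c(\partial\tau)\rangle .
\]
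Consider the term of $\partial\tau$ that omits $v_i$, and sum over $v_i$ with the other entries fixed. The chain does not depend on $v_i$, and the coefficients $\omega(v_1,\dots,v_n)$ form a vector of $W$. If $i>k+1$, the sum is zero, by \eqref{eq:const} and because constants have zero coboundary. If $i=k+1$, then \eqref{eq:const} lets us replace $u_{v_{k+1}}$ by $e_{v_{k+1}}$. These terms add up to $-J_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Choose distinct real numbers $x_v$, $v\in V$.

For (1), let $W_i\subset\R^{F_i}$ consist of the vectors $(g(x_v))_{v\in F_i}$, where $g$ is a polynomial of degree less than $n_i-r_i$. A nonzero vector of $W_i$ has more than $r_i$ nonzero coordinates, so Lemma \ref{lem:tensor} applies to $W=\bigoplus_i W_i$. Thus an element of $W_1\otimes\dots\otimes W_{d+1}$ is determined by its values on the transversals with empty intersection. This space has dimension $\prod_i(n_i-r_i)$.

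For (2), define $W\subset\R^V$ in the same way from the polynomials of degree less than $n-r$. The alternating polynomials in $d+1$ variables, of degree less than $n-r+d$ in each, form a space of dimension $\binom{n-r+d}{d+1}$. If the assertion fails, some nonzero such polynomial $P$ vanishes on all non-faces of size $d+1$. Write $P=Q\cdot\prod_{i<j}(z_i-z_j)$. Then $Q$ is symmetric and has degree less than $n-r$ in each variable, so its values form a nonzero tensor $\omega\in W^{\otimes(d+1)}$.

Let $v_1,\dots,v_k$ be distinct and form a non-face, with $k\leq d+1$. The polynomial $P(x_{v_1},\dots,x_{v_k},z_{k+1},\dots,z_{d+1})$ vanishes whenever all $z_i$ lie in $\{x_v\}_{v\in V}$. It has degree less than $n$ in each variable, so it is identically zero, and the same follows for $Q(x_{v_1},\dots,x_{v_k},z_{k+1},\dots,z_{d+1})$. By symmetry, $\omega$ vanishes on every tuple whose set of entries is a non-face. This contradicts Lemma \ref{lem:tensor}.
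\end{proof}

\subsection{}
Theorems \ref{thm:main} and \ref{thm:matroid} both rely on the following chain version of the Lefschetz fixed point theorem. For a simplicial set we use normalized chains.

\begin{lemma}\label{lem:trace}
Let $L$ be a complex on a finite set $T$, and let $Z$ be a simplicial complex or simplicial set with subobjects $Z_a$, $a\in T$. Let $\alpha\colon\tilde C(L)\to\tilde C(Z)$ be an augmented chain map over a field which is zero on reduced homology, and such that $\alpha(\tau)$ is supported on $\bigcup_{a\in\tau}Z_a$ for all nonempty $\tau$. Then there is no augmented chain map $\beta\colon\tilde C(Z)\to\tilde C(L)$ such that, for every simplex $e$, the chain $\beta(e)$ uses only vertices in $T_e=\{a: e\notin Z_a\}$.
\end{lemma}

\begin{proof}
Let $\tau\neq\emptyset$. Each simplex $e$ of $\alpha(\tau)$ lies in some $Z_a$ with $a\in\tau$, and then $\beta(e)$ does not use $a$. So $\tau$ does not occur in $\beta\alpha(\tau)$. Hence $\beta\alpha$ has trace $1$ in degree $-1$ and trace $0$ in all other degrees. Since it is zero on reduced homology, this contradicts the Hopf trace formula.
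\end{proof}

Observe that $T_{e'}\subset T_e$ when $e'$ is a face of $e$.

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
Suppose not. By Lemma \ref{lem:chains}(1), the set $V_e=\{v:e\notin A_v\}$ has rank at least $d+1$ for every vertex $e$ of $Y$, and hence for every nonempty simplex $e$. The independent subsets of $V_e$ of size at most $d+1$ form a subcomplex of $K$. It is the complex of a matroid of rank $d+1$, so it has no reduced homology below dimension $d$ \cite{Bjorner}. As $\dim Y\leq d$, these subcomplexes carry an augmented chain map $\tilde C(Y)\to\tilde C(K)$. This contradicts Lemma \ref{lem:trace} with $\alpha=\psi$.
\end{proof}

\section{Overlap and the $(p,q)$ theorem}\label{sec:pq}

In this section all coefficients are in $\F=\F_2$, and $r=d+1$. Cycles are reduced cycles, and the \emph{size} $|z|$ of a chain is its number of simplices.

\subsection{}
Our first goal is to show that a dense complex has a dense part whose homology has bounded image.

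A \emph{mixture} of the tuples $x^1,\dots,x^\ell\in U^N$ is a tuple whose $k$-th entry is one of $x^1_k,\dots,x^\ell_k$, for each $k$. Let $\mu$ be a probability measure on a finite set $U$, let $E\subset U^N$, and draw $x^1,\dots,x^\ell$ independently from $\mu^N$. Applying Jensen's inequality once for each coordinate gives
\begin{equation}\label{eq:box}
\Pr[\text{all mixtures of }x^1,\dots,x^\ell\text{ lie in }E]\geq\mu^N(E)^{\ell^N}.
\end{equation}
This is the standard estimate behind the Erd\H os--Simonovits theorem \cite{ES}.

Let $H$ be a complex on $U$ and let $S$ be a finite sequence in $U$. The \emph{type} of $x\in U^N$ over $S$ records which sets of positions in the concatenation $xS$ have entries forming a face of $H$. A tuple $x'$ is a \emph{twin} of $x$ over $S$ if all mixtures of $x$ and $x'$ have the same type over $S$.

Order $U^r$ arbitrarily, and for $\rho\subset U^r$ let $x(\rho)$ be the concatenation of its elements. Given sequences $R=(R_0,\dots,R_{d-1})$ in $U$, define a complex $G(H,R)$ on $U^r$ as follows. A set $\tau$ is a face if
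\begin{itemize}
\item the entries of $x(\tau)$ form a face of $H$, and
\item for each $\rho\subset\tau$ of dimension $j$, where $0\leq j<d$, the tuple $x(\rho)$ has a twin over $R_0\cdots R_{j-1}$ all of whose entries occur in $R_j$.
\end{itemize}
The first coordinate $\pi\colon U^r\to U$ is a simplicial map $G(H,R)\to H$.

\begin{lemma}\label{lem:twins}
\leavevmode
\begin{enumerate}
\item There is a constant $\Lambda=\Lambda(d)\geq1$ such that for every $j$-cycle $z$ of $G(H,R)$ with $0\leq j<d$, there is a chain $h$ in $H$ with $|h|\leq\Lambda|z|$ for which $\pi(z)+\partial h$ uses only vertices occurring in $R$.
\item Given $\ell$ and $\eta>0$, there are lengths for $R_0,\dots,R_{d-1}$, depending only on $d,\ell,\eta$, with the following property. Draw all entries of $R$ and of $a_1,\dots,a_\ell\in U^r$ independently from $\mu$. Then the probability that the entries of $a_1\cdots a_\ell$ form a face of $H$, while $\{a_1,\dots,a_\ell\}\notin G(H,R)$, is at most $\eta$.
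\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a twin, as in the definition, for each nonempty face $\rho$ of dimension less than $d$. We introduce symbols $(a,k,*)$ and $(a,k,\rho)$, where $a\in\rho$ and $k\in[r]$. The \emph{value} of the first is the $k$-th entry of $a$, and the value of the second is the corresponding entry of the twin of $x(\rho)$. For a flag $\Phi=(\rho_0\subsetneq\dots\subsetneq\rho_j)$ of such faces, let $B_i$ be the join, over all $(a,k)\in\rho_i\times[r]$, of the discrete sets
\[
\{(a,k,*),\ (a,k,\rho_i),\ (a,k,\rho_{i+1}),\ \dots,\ (a,k,\rho_j)\}.
\]
Put $B(\Phi)=B_0\cup\dots\cup B_j$, and let $B^\circ(\Phi)$ be obtained by deleting the symbols $(a,k,*)$. Both complexes are monotone in $\Phi$, and their sizes are bounded in terms of $d$.

Each $B_i$ is a join of at least $r$ nonempty discrete sets, and so is $B_i\cap(B_0\cup\dots\cup B_{i-1})=B_i\cap B_{i-1}$. Such a join has no reduced homology below dimension $d$. By the Mayer--Vietoris sequence the same holds for $B(\Phi)$, and likewise for $B^\circ(\Phi)$.

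Taking values is a simplicial map $B(\Phi)\to H$. Indeed, a facet of $B_i$ selects one symbol for each position $(a,k)\in\rho_i\times[r]$. Start from the entries of $x(\rho_i)$, which form a face of $H$. For $l=i,\dots,j$ in turn, change the entries at the positions whose selected symbol is $(a,k,\rho_l)$ to the values of those symbols. Before step $l$, all the changed entries occur in sequences $R_n$ with $n<\dim\rho_l$. So by the definition of a twin we still have a face after step $l$.

Consider the barycentric subdivision of the $(d-1)$-skeleton of $G(H,R)$. On it there is an augmented chain map carried by $B^\circ$. The simplicial map $\rho\mapsto(\min\rho,1,*)$ is carried by $B$, so there is a chain homotopy between the two which is carried by $B$. Precompose with the subdivision operator and take values. The first map now uses only vertices occurring in $R$, the second becomes $\pi$, and the homotopy sends each simplex to a chain of size bounded in terms of $d$. Let $h$ be its value on $z$.

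(2) We choose the lengths in order. Fix $j$, let $N=(j+1)r$, and condition on $R_0,\dots,R_{j-1}$. The number of types of $N$-tuples over $R_0\cdots R_{j-1}$ is at most some $M$ that depends only on $N$ and the earlier lengths. Call a tuple \emph{rare} if its twins have measure less than $\delta$. If $E$ is the set of rare tuples of one type, then \eqref{eq:box} for two tuples gives $\mu^N(E)^{2^N}\leq\delta$. Splitting $R_j$ into blocks of length $N$, we see that a random $N$-tuple has no twin with entries in $R_j$ with probability at most
\[
M\delta^{1/2^N}+(1-\delta)^{\lfloor|R_j|/N\rfloor}.
\]
Choose $\delta$ and then $|R_j|$ to make this at most $2^{-\ell}\eta$. Having a twin does not depend on the order of the entries, so a union bound over the subsets of $[\ell]$ of size at most $d$ completes the proof.
\end{proof}

\subsection{}
We need to carry out this construction continuously in a parameter $\lambda$, which ranges over a geometric simplex $\Delta$. A \emph{system} $\cK$ on a finite set $U$ consists of probability measures $\mu_\lambda$ on $U$ and weights $w_\lambda(\tau)\in[0,1]$ for $\tau\subset U$. Both are continuous in $\lambda$, and we require $w_\lambda(\emptyset)=1$ and $w_\lambda(\tau)\leq w_\lambda(\rho)$ for $\rho\subset\tau$. A system defines complexes
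\[
K^\theta_\lambda=\{\tau:w_\lambda(\tau)>\theta\}\quad(0\leq\theta<1),\qquad K^1_\lambda=\{\tau:w_\lambda(\tau)=1\}.
\]
It is \emph{$(\ell,\varepsilon)$-dense} if, for every $\lambda$, the set formed by $\ell$ independent samples from $\mu_\lambda$ lies in $K^1_\lambda$ with probability at least $\varepsilon$. An \emph{arrow} $\cK'\to\cK$ is a map of the ground sets which is simplicial from $K'^{\,0}_\lambda$ to $K^{1/2}_\lambda$ for every $\lambda$.

\begin{lemma}\label{lem:pigeon}
For all $\ell$, $L$ and $\varepsilon>0$ there is a number $b=b(d,\ell,L,\varepsilon)$ with the following property. Every $(r\ell,\varepsilon)$-dense system $\cK$ receives an arrow $\pi$ from an $(\ell,\varepsilon/2)$-dense system $\cK'$ such that, for all $\lambda$ and $0\leq j<d$, any list of $b$ cycles of dimension $j$ and size at most $L$ in $K'^{\,0}_\lambda$ contains two, $z$ and $z'$, for which $\pi(z)+\pi(z')$ bounds a chain of size at most $\Lambda(|z|+|z'|)$ in $K^{1/2}_\lambda$.
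\end{lemma}

\begin{proof}
Put $\kappa=1/(4L)$, and take the lengths from Lemma \ref{lem:twins}(2) for $\eta=\kappa\varepsilon/2$. Let $n$ be their sum. Draw the entries of $R$ from $\mu_\lambda$, and independently draw $\theta$ uniformly from $[\frac12,1)$. For $\tau\subset U^r$ put
\[
g_\lambda(\tau)=\Pr[\tau\in G(K^\theta_\lambda,R)].
\]
The law of the pair $(K^\theta_\lambda,R)$ is continuous in $\lambda$, and hence so is $g_\lambda(\tau)$. Let $\cK'$ be the system on $U^r$ with measures $\mu_\lambda^r$ and weights $\chi(g_\lambda(\tau))$, where $\chi$ is $0$ on $[0,1-2\kappa]$, is $1$ on $[1-\kappa,1]$, and is linear in between. The first coordinate $\pi$ is an arrow.

For random $a_1,\dots,a_\ell\in U^r$, the entries form a face of $K^1_\lambda$ with probability at least $\varepsilon$. By Lemma \ref{lem:twins}(2) and Markov's inequality, the probability that they do so while $g_\lambda(\{a_1,\dots,a_\ell\})<1-\kappa$ is at most $\eta/\kappa=\varepsilon/2$. So $\cK'$ is $(\ell,\varepsilon/2)$-dense.

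A cycle of size at most $L$ in $K'^{\,0}_\lambda$ lies in $G(K^\theta_\lambda,R)$ with probability at least $1-2\kappa L=\frac12$. So for some $\theta$ and $R$, at least half of the $b$ given cycles lie in this complex. Apply Lemma \ref{lem:twins}(1) to each of them. There are at most $2^{2^n}$ chains on the vertices occurring in $R$, so for $b>2\cdot2^{2^n}$ two of the resulting chains are equal.
\end{proof}

Iterating the lemma removes the restriction on the size of the cycles.

\begin{prop}\label{prop:rank}
For all $\ell$ and $\varepsilon>0$ there is a number $b=b(d,\ell,\varepsilon)$ such that every $(r^d\ell,\varepsilon)$-dense system $\cK$ receives an arrow from an $(\ell,2^{-d}\varepsilon)$-dense system $\cK'$ for which
\[
\tilde H_j(K'^{\,0}_\lambda)\to\tilde H_j(K^{1/2}_\lambda)
\]
has rank at most $b$, for all $\lambda$ and $0\leq j<d$.
\end{prop}

\begin{proof}
Define $s_{-1}=0$ and $s_j=4\Lambda(1+(j+1)s_{j-1})$. Apply Lemma \ref{lem:pigeon} $d$ times with $L=s_{d-1}$. For fixed $\lambda$ this gives simplicial maps
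\[
K'^{\,0}_\lambda=G_0\to G_1\to\dots\to G_d=K^{1/2}_\lambda,
\]
each having the property in that lemma. We omit these maps from the notation. \emph{Bounded} will mean bounded in terms of $d,\ell,\varepsilon$.

By induction on $j<d$ we assign to every $j$-face $\tau$ of $G_0$ a $j$-chain $\phi(\tau)$ and a $(j+1)$-chain $h(\tau)$ of $G_{j+1}$, such that $\phi$ takes a bounded number of values on faces, $|h(\tau)|\leq s_j$, and
\begin{equation}\label{eq:homotopy}
\partial h(\tau)=\tau+h(\partial\tau)+\phi(\tau).
\end{equation}
Start with $\phi(\emptyset)=\emptyset$ and $h(\emptyset)=0$. For a $j$-face $\tau$, the chain $x(\tau)=\tau+h(\partial\tau)$ of $G_j$ has size at most $1+(j+1)s_{j-1}$. Its boundary is $\phi(\partial\tau)$, which takes a bounded number of values. Group the $j$-faces into classes according to this value.

In each class choose a maximal set of representatives such that for no two of them, $\tau$ and $\tau'$, does $x(\tau)+x(\tau')$ bound a chain of size at most $s_j$ in $G_{j+1}$. If $\tau_0$ is a fixed member of the class, the chains $x(\tau)+x(\tau_0)$ are cycles of size at most $s_j/(2\Lambda)\leq L$. So by Lemma \ref{lem:pigeon} the number of representatives is bounded. For every $\tau$ there are a representative $\tau'$, possibly $\tau$ itself, and a chain $h(\tau)$ of size at most $s_j$ with boundary $x(\tau)+x(\tau')$. Setting $\phi(\tau)=x(\tau')$ completes the induction.

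By \eqref{eq:homotopy}, every $j$-cycle $z$ of $G_0$ is homologous in $G_d$ to $\phi(z)$, and these chains lie in a space of bounded dimension.
\end{proof}

\subsection{}
Next we turn to symmetric powers. For a finite poset $P$, let $\cD(P)$ be the derived category of covariant functors from $P$ to $\F$-vector spaces. We write $\F$ for the constant functor, and $I[n]$ for a functor $I$ placed in homological degree $n$.

By the Dold--Kan correspondence, the full subcategory of objects without homology in negative degrees is the homotopy category of functors from $P$ to simplicial vector spaces. The symmetric power $\Sym^n$, applied in each simplicial degree, preserves weak equivalences \cite{Dold}. It is therefore a functor on this subcategory. The multiplication $\Sym^a\Sym^n\to\Sym^{an}$ is a natural transformation, and so is the \emph{Frobenius map} $\varphi\colon N\to\Sym^2N$, $x\mapsto x^2$, which is linear over $\F$. For a morphism $s\colon\F\to N$ put
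\[
s^n=\Sym^n(s)\colon\ \F=\Sym^n\F\longrightarrow\Sym^nN.
\]
We use two standard facts.

\smallskip
\noindent(a) \emph{If $I$ is a vector space with $\dim I<a$, then $\Sym^a(I[1])$ is acyclic.} Indeed, $\bigoplus_a\Sym^a(I[1])$ is the bar construction of the polynomial ring $\Sym I$. Its homology is $\operatorname{Tor}^{\Sym I}(\F,\F)$, whose part of weight $a$ is $\bigwedge^aI$.

\smallskip
\noindent(b) \emph{If $I$ is a constant functor of finite dimension and $n\geq1$, then $\varphi\colon I[n]\to\Sym^2(I[n])$ is zero in $\cD(P)$.} This is the vanishing of Frobenius on higher homotopy groups; see \cite[Section 11]{BS}. To check it, we may assume that $P$ is a point and $I=\F$. Let $x$ be the generator in degree $n$, all of whose faces are zero. The product of its first two degeneracies has exactly one nonzero face, namely $x^2$. So $\varphi$ is zero on homology, which suffices over a field.

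\begin{lemma}\label{lem:frob}
Let $M_1\to M_1'\to M_2\to M_2'\to\dots\to M_d\to M_d'\to N$ be maps of functors from $P$ to nonnegatively graded chain complexes. Suppose that $H_0(M_1)=0$, that $N$ is zero above degree $d$, and that for each $n\in[d]$ the image $I_n$ of $H_n(M_n)\to H_n(M_n')$ is isomorphic to a constant functor of finite dimension. If $s\colon\F\to N$ factors through the map $M_1\to N$, then $s^{2^d}=0$.
\end{lemma}

\begin{proof}
Let $\varphi^k\colon N\to\Sym^{2^k}N$ be the map $x\mapsto x^{2^k}$, and put $M_{d+1}=N$. For a complex $M$, let $M^{\geq n}$ be the subcomplex consisting of the $n$-cycles and of all chains of higher degree. We show by descending induction on $n$ that $\varphi^{d+1-n}$ vanishes on $M_n^{\geq n}$, in the sense that the composite is zero in $\cD(P)$. For $n=d+1$ this complex is zero.

Let $1\leq n\leq d$. Let $T\subset(M_n')^{\geq n}$ be obtained by keeping only those $n$-cycles whose class lies in $I_n$. The map $M_n^{\geq n}\to N$ factors through $T$, and there is an exact triangle
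\[
(M_n')^{\geq n+1}\to T\to I_n[n].
\]
The first term maps to $N$ through $M_{n+1}^{\geq n+1}$, so $\varphi^{d-n}$ vanishes on it. Hence on $T$ the map $\varphi^{d-n}$ factors through some $g\colon I_n[n]\to\Sym^{2^{d-n}}N$. By naturality and (b) we have $\varphi\circ g=\Sym^2(g)\circ\varphi=0$. So $\varphi^{d+1-n}$ vanishes on $T$, which completes the induction.

Finally, $M_1^{\geq1}\to M_1$ is a quasi-isomorphism, and so $s^{2^d}=\varphi^d\circ s=0$.
\end{proof}

Let $\cS$ be a functor from $P$ to finite sets. Its \emph{poset of elements} $\tilde P$ consists of the pairs $(\sigma,e)$ with $e\in\cS(\sigma)$, where $(\sigma,e)\leq(\sigma',e')$ if $\sigma\leq\sigma'$ and $e$ is mapped to $e'$.

\begin{lemma}\label{lem:descent}
Suppose $1\leq|\cS(\sigma)|\leq a$ for all $\sigma\in P$. If the pullback of $s^n$ to $\tilde P$ is zero, then $s^{an}=0$.
\end{lemma}

\begin{proof}
Pullback is exact and has an exact left adjoint, which sends a functor $E$ on $\tilde P$ to $\sigma\mapsto\bigoplus_{e\in\cS(\sigma)}E(\sigma,e)$. By adjunction, the hypothesis says that $s^n$ becomes zero when composed with the augmentation $\F[\cS]\to\F$. The augmentation is surjective, and its kernel $I$ has dimension less than $a$ at every $\sigma$. So $s^n$ factors through $I[1]$. Then $s^{an}$ factors through $\Sym^a(I[1])$, which is zero in $\cD(P)$ by (a).
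\end{proof}

\subsection{}
We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to treat $q=d+1$. Indeed, in the general case any $p-q+d+1$ of the families satisfy the hypothesis with $d+1$ in place of $q$. So the conclusion fails for at most $p-q+d$ indices.

Let $V$ be the disjoint union of the $F_i$, let $K$ be its nerve, and apply Lemma \ref{lem:chains}. Let $\Delta$ be the simplex of probability measures on the set $T=F_1\times\dots\times F_p$ of transversals.

\smallskip\noindent\emph{Step 1: dense systems.}
For $\lambda\in\Delta$ let $\nu_\lambda$ be the measure on $V$ which is the average of the $p$ marginals of $\lambda$. Sample these marginals independently. By hypothesis, for some fixed $r$ indices the sampled sets have a common point with probability at least $p^{-r}$. Therefore the set $E\subset V^r$ of tuples whose entries form a face of $K$ satisfies $\nu_\lambda^r(E)\geq p^{-2r}$.

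Let $\hat K$ be the complex on $V^r$ whose faces are the sets all of whose mixtures lie in $E$. Put $\ell=r^{d^2}$ and $\varepsilon=\frac12p^{-2r\ell^r}$. By \eqref{eq:box}, $\ell$ samples from $\nu_\lambda^r$ form a face of $\hat K$ with probability at least $2\varepsilon$. Put $\zeta=\varepsilon/(\ell r|V|)$, and define a system $\cK_d$ on $V^r$ with measures $\nu^r_\lambda$ as follows. Non-faces of $\hat K$ have weight $0$. The weight of a face is the minimum of $1$ and of the numbers $\nu_\lambda(v)/\zeta$, where $v$ runs over the entries of its elements. The probability that $\ell$ samples have an entry $v$ with $\nu_\lambda(v)<\zeta$ is at most $\varepsilon$, so $\cK_d$ is $(\ell,\varepsilon)$-dense.

Applying Proposition \ref{prop:rank} $d$ times, we get arrows $\cK_0\to\cK_1\to\dots\to\cK_d$, all of which satisfy its rank bound with some $b=b(p,d)$. The system $\cK_0$ is $(1,2^{-d^2}\varepsilon)$-dense, so each of its complexes has a vertex.

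Put $\gamma=1/(20(b+1))$. Let $X$ be a subdivision of $\Delta$ so fine that every weight of every $\cK_i$ varies by less than $\gamma$ on each closed simplex. Let $P$ be the poset of nonempty faces of $X$, and for $\sigma\in P$ put $K_i^\theta(\sigma)=\bigcup_{\lambda\in\sigma}K^\theta_{i,\lambda}$. For $\lambda\in\sigma\subset\sigma'$ and $\gamma\leq\theta<1$ we have
\begin{equation}\label{eq:inter}
K_i^\theta(\sigma)\subset K_i^\theta(\sigma')\subset K_{i,\lambda}^{\theta-\gamma}\subset K_i^{\theta-\gamma}(\sigma).
\end{equation}
Let $N_i^\theta(\sigma)$ be the augmented chain complex of $K_i^\theta(\sigma)$, regraded so that a face with $n$ vertices has degree $n$. This is a functor on $P$.

\smallskip\noindent\emph{Step 2: the obstruction.}
For $\sigma\in P$, let $A(\sigma)$ be the union of those $A_v$ for which $\nu_\lambda(v)>0$ for some $\lambda\in\sigma$. Let $N(\sigma)=C(Y)/C(A(\sigma))$ be the relative chain complex. It is zero above degree $d$, and the vertex $y_0$ defines a morphism $s\colon\F\to N$.

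We construct a map $N_d^\theta\to N$ that sends the empty face to $y_0$. For a nonempty face $\tau$ of $\hat K$, consider the abstract join of its $r$ coordinate projections. This join has no reduced homology below dimension $d$, and it maps simplicially to $K$. Using these joins as carriers, we get an augmented chain map $\iota$ from the $d$-skeleton of $\hat K$ to $K$ such that $\iota(\tau)$ uses only entries of elements of $\tau$.

Put $\hat c(\tau)=c(\iota(\tau))$ for $|\tau|\leq d+1$, and $\hat c(\tau)=0$ otherwise. Let $\tau\in K_d^\theta(\sigma)$ be nonempty. If $|\tau|\leq d+1$, then $\partial\hat c(\tau)+\hat c(\partial\tau)=\psi(\iota(\tau))$ is supported on $A(\sigma)$. If $|\tau|>d+1$, both terms on the left are zero, since $\hat c$ already vanishes on faces with $d+1$ vertices. So $\hat c$ is a chain map $N_d^\theta(\sigma)\to N(\sigma)$, natural in $\sigma$.

\smallskip\noindent\emph{Step 3: a bounded power of $s$ vanishes.}
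For $0\leq k\leq2b+2$ put $\alpha_k=\frac1{10}+k\gamma\in[\frac1{10},\frac15]$ and $\beta_k=\frac25-k\gamma\in[\frac3{10},\frac25]$. For $n\in[d]$ let $I_{n,k}(\sigma)$ be the image of
\[
H_n\big(N_{n-1}^{\alpha_k}(\sigma)\big)\to H_n\big(N_n^{\beta_k}(\sigma)\big).
\]
By \eqref{eq:inter} this map factors through $\tilde H_{n-1}(K^0_{n-1,\lambda})\to\tilde H_{n-1}(K^{1/2}_{n,\lambda})$ for any $\lambda\in\sigma$. So $\dim I_{n,k}(\sigma)\leq b$. This dimension is nonincreasing in $k$. Call $k$ \emph{$n$-stable at $\sigma$} if $I_{n,k}(\sigma')\to I_{n,k}(\sigma'')$ is an isomorphism whenever $\sigma\subset\sigma'\subset\sigma''$.

We claim that for all $n$ and $\sigma$ some odd $k$ is $n$-stable at $\sigma$. There are $b+2$ even values of $k$, so for some odd $k$ the spaces $I_{n,k-1}(\sigma)$ and $I_{n,k+1}(\sigma)$ have the same dimension $b'$. Let $\sigma\subset\sigma'\subset\sigma''$. By \eqref{eq:inter}, the maps defining $I_{n,k}(\sigma')$ and $I_{n,k}(\sigma'')$ factor through the map defining $I_{n,k-1}(\sigma)$, so both spaces have dimension at most $b'$. Also by \eqref{eq:inter}, the map defining $I_{n,k+1}(\sigma)$ factors through $I_{n,k}(\sigma')\to I_{n,k}(\sigma'')$, which therefore has rank at least $b'$. The claim follows.

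Let $\cS(\sigma)$ be the set of all ways to choose, for each $n\in[d]$, an odd $k_n$ that is $n$-stable at $\sigma$ and an ordered basis of $I_{n,k_n}(\sigma)$. Stability passes to larger faces, so $\cS$ is a functor on $P$, and
\[
1\leq|\cS(\sigma)|\leq a:=(b+1)^d\,2^{db^2}.
\]
On a connected component of its poset of elements $\tilde P$ the numbers $k_n$ are constant, and the bases identify each $I_{n,k_n}$ with a constant functor. On this component we apply Lemma \ref{lem:frob} with $M_n=N_{n-1}^{\alpha_{k_n}}$ and $M_n'=N_n^{\beta_{k_n}}$. The maps $M_n\to M_n'$ are given by the arrows, the maps $M_n'\to M_{n+1}$ are inclusions, and $M_d'\to N$ is $\hat c$. We have $H_0(M_1)=0$ because the complexes of $\cK_0$ have vertices, and $s$ factors through $M_1$ by way of the empty face. Hence $s^{2^d}=0$ on $\tilde P$. By Lemma \ref{lem:descent} we get $s^t=0$ in $\cD(P)$, where $t=2^da$ depends only on $p$ and $d$.

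\smallskip\noindent\emph{Step 4: the fixed point.}
Order the vertices of $Y$ and view it as a simplicial set. Let $Z$ be its $t$-th symmetric product, whose $n$-simplices are the multisets of $t$ simplices of degree $n$ of $Y$, degenerate ones included. Let $Z(\sigma)\subset Z$ consist of the multisets that have a member in $A(\sigma)$. For a transversal $x=(v_1,\dots,v_p)\in T$, let $Z_x$ consist of those that have a member in $A_{v_1}\cup\dots\cup A_{v_p}$.

The simplicial vector space corresponding to $N(\sigma)$ is $\F[Y]/\F[A(\sigma)]$. Comparing monomial bases gives
\[
\Sym^tN(\sigma)=\F[Z]/\F[Z(\sigma)],
\]
and $s^t$ is given by the vertex $\{y_0,\dots,y_0\}$ of $Z$. Since $s^t=0$, the morphism $\F\to C(Z)$ defined by this vertex lifts in $\cD(P)$ to the functor $\sigma\mapsto C(Z(\sigma))$.

The chain complexes $C(\sigma)$ of the closed simplices form a projective resolution of $\F$, because in each degree they are sums of representable functors. So the lift is represented by compatible chain maps $C(\sigma)\to C(Z(\sigma))$ that preserve the augmentation. Together they form a chain map $C(X)\to C(Z)$. Composing with the subdivision operator, we obtain an augmented chain map $\tilde C(\Delta)\to\tilde C(Z)$ which sends each nonempty face $\tau\subset T$ into $\bigcup_{x\in\tau}Z_x$. It is zero on reduced homology, as $\Delta$ is acyclic.

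Suppose that no vertex of $Z$ lies in all the $Z_x$. Then the sets $T_e=\{x:e\notin Z_x\}$ are nonempty, and the faces of $\Delta$ that they span carry an augmented chain map $\tilde C(Z)\to\tilde C(\Delta)$. This contradicts Lemma \ref{lem:trace}.

So there are vertices $y_1,\dots,y_t$ of $Y$ such that every transversal has an entry $v$ for which $A_v$ contains some $y_j$. Then for some $i$ this holds for every $v\in F_i$, since otherwise the exceptions would form a transversal. By Lemma \ref{lem:chains}(1), there are $t$ fibers whose union meets every member of $F_i$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

It remains to give the example promised in the introduction. We use the following theorem of Kalai and Meshulam \cite{KM}: if $V_1,\dots,V_{d+1}$ are disjoint nonempty sets of vertices of a $d$-Leray complex, and all their transversals are faces, then some $V_i$ is a face.

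\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
In the box $B=[2,2d+5]\times[0,2]\times[0,1]^{d-2}$ consider the disjoint cubes $Q_j=[2j,2j+1]\times[0,1]^{d-1}$, $j\in[d+2]$. Put $D_1=[4,2d+5]\times[0,1]^{d-1}$, and for $2\leq i\leq d+2$ let $D_i$ be the comb
\[
\{x\in B:\ x_2=2,\ \text{ or }\ x_1\in[2j,2j+1]\text{ for some }j\in[d+2]\setminus\{i\}\}.
\]
Each $D_i$ is a contractible polyhedron, and hence a retract of $B$. It contains $Q_j$ for all $j\neq i$. A point of $D_1\cap D_2$ lies in some $Q_j$ with $j\geq3$, and so it is not in $D_j$. Thus $\bigcap_iD_i=\emptyset$.

In $\R^d\times\R^{d+2}$ put $C_i=B\times\{e_i\}$ and $\Sigma_j=\conv\{e_i:i\neq j\}$. Let $F$ consist of the $C_i$ and of the sets $E\times\Sigma_j$, where $j\in[d+2]$ and $E$ is a facet of $Q_j$. Define $f$ on $C_i$ by a retraction of $B$ onto $D_i$, and on $Q_j\times\Sigma_j$ by the projection to $Q_j$. These definitions agree on overlaps, and $f$ extends to $\R^{2d+2}$ by Tietze's theorem.

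Suppose that $L$ is a $d$-Leray complex between the two nerves, and fix $j$. The pairs of opposite facets of $Q_j$ give $d$ pairs of members of $F$. Together with $\{C_i:i\neq j\}$ they form $d+1$ classes, every transversal of which has a common point. None of the pairs is a face of $L$, since its two members have disjoint images. So $\{C_i:i\neq j\}$ is a face of $L$, for every $j$. But $\{C_1,\dots,C_{d+2}\}$ is not a face, since $\bigcap_iD_i=\emptyset$. Therefore $L$ has an induced $d$-sphere, a contradiction.
\end{proof}

The example does not rule out an intermediate complex with a larger Leray number.

\begin{problem}
Is there a number $d'=d'(d)$ such that some $d'$-Leray complex always lies between the nerve of $F$ and the nerve of $f(F)$?
\end{problem}

Corollary \ref{cor:frac} shows that the fractional Helly constant is the same for continuous maps as for linear ones. We have no such statement for the $(p,q)$ theorem. The bound in Theorem \ref{thm:main} involves iterated exponentials, and we have not tried to optimize it.

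\begin{problem}
For fixed $d$, is the number of fibers needed in Corollary \ref{cor:pq} bounded by a polynomial in $p$, as it is for convex sets in $\R^d$?
\end{problem}

\end{document}
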